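\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\herm}{\Phi_{\mathrm{herm}}}
\newcommand{\wbar}{\overline{w}}
\newcommand{\xbar}{\overline{x}}
\newcommand{\ybar}{\overline{y}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Top}{Top}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[Metaplectic Toeplitz operators and Weyl symbols]{An elementary proof of the boundedness criterion for metaplectic Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a Toeplitz operator on the Bargmann space, with symbol the exponential of an inhomogeneous complex quadratic polynomial, is bounded if and only if its Weyl symbol is bounded. This is a theorem of Xiong, completing work of Coburn, Hitrik, Sj\"ostrand and White. The proof uses only Gaussian integrals, Fourier inversion and Schur's test. It also gives the compactness criterion, and a two-sided norm estimate with constants depending only on the dimension.
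\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:intro}

Berger and Coburn \cite{BC} conjectured that the boundedness of a Toeplitz operator on the Bargmann space is decided by that of its Weyl symbol. Looi \cite{Looi} has recently shown that both implications fail for general symbols. The conjecture does hold for the symbols $e^q$, where $q$ is a complex quadratic polynomial. For homogeneous $q$, Coburn--Hitrik--Sj\"ostrand proved that a bounded Weyl symbol is sufficient \cite{CHS19}, and later that it is necessary \cite{CHS24}. For inhomogeneous $q$, sufficiency is due to Coburn--Hitrik--Sj\"ostrand--White \cite{CHSW} and necessity to Xiong \cite{Xiong}. These proofs, the only ones we know of, treat the operator as a Fourier integral operator in the complex domain and rest on the theory of positive complex canonical transformations developed in \cite{CHS19}. Here we prove both implications directly, without canonical transformations and without using the results of those papers.

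Fix a strictly plurisubharmonic quadratic form $\Phi_0$ on $\CC^n$, with Hermitian part $\herm(x)=(\Phi_0(x)+\Phi_0(ix))/2$. Write $L(dx)$ for Lebesgue measure, and let $\Pi_{\Phi_0}$ project $L^2(\CC^n,e^{-2\Phi_0}L(dx))$ orthogonally onto the Bargmann space
\[
H_{\Phi_0}(\CC^n)=L^2(\CC^n,e^{-2\Phi_0}L(dx))\cap\Hol(\CC^n).
\]
Throughout, $q$ is a complex polynomial of degree at most two in $x,\xbar$, whose quadratic part $q_2$ satisfies
\begin{equation}
\label{eq:hyp}
\Re q_2(x)<\herm(x),\quad x\neq0.
\end{equation}
The Toeplitz operator $\Top(e^q)u=\Pi_{\Phi_0}(e^qu)$ has the dense domain
\[
\D=\{u\in H_{\Phi_0}(\CC^n);\ e^qu\in L^2(\CC^n,e^{-2\Phi_0}L(dx))\},
\]
and we call it bounded, or compact, if it has such an extension to $H_{\Phi_0}(\CC^n)$. Its Weyl symbol $a$ is a function on $\Lambda_{\Phi_0}=\{(x,\frac2i\partial_x\Phi_0(x));\ x\in\CC^n\}$. Using $x$ as a coordinate on $\Lambda_{\Phi_0}$, it is the heat transform
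\begin{equation}
\label{eq:weyl}
a(x)=\Big(\exp\Big(\tfrac14(\Phi''_{0,x\xbar})^{-1}\partial_x\cdot\partial_{\xbar}\Big)e^q\Big)(x)
=c_0\int e^{-4\herm(x-y)+q(y)}\,L(dy),
\end{equation}
where $c_0^{-1}=\int e^{-4\herm(y)}L(dy)$; see \cite[Chapter 13]{Zworski} and \cite[Section 4]{Xiong}. We shall prove the two main theorems of \cite{Xiong}.

\begin{thm}
\label{thm:1}
Under the assumption \eqref{eq:hyp}, the operator $\Top(e^q)$ is bounded on $H_{\Phi_0}(\CC^n)$ if and only if $a\in L^\infty(\Lambda_{\Phi_0})$.
\end{thm}

\noindent
\emph{Remark.} In \cite{Xiong} it is also assumed that the matrix $M=\partial_x\partial_{\xbar}(2\Phi_0-q_2)$ is invertible. We never use this, and it is in fact automatic: averaging \eqref{eq:hyp} over the points $x$ and $ix$ gives $\Re\sum M_{jk}x_j\xbar_k>\herm(x)>0$ for $x\ne0$.

\begin{thm}
\label{thm:2}
Under the assumption \eqref{eq:hyp}, the operator $\Top(e^q)$ is compact on $H_{\Phi_0}(\CC^n)$ if and only if $a$ vanishes at infinity.
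\end{thm}

\noindent
\emph{Remark.} The method is quantitative. For all $\Phi_0$ and $q$ as above it gives
\begin{equation}
\label{eq:norm}
2^{-n}\|a\|_\infty\le\|\Top(e^q)\|\le16^n\|a\|_\infty,
\end{equation}
and the constant $2^{-n}$ is sharp.

\medskip

The idea is to compare both the operator and its symbol with the matrix elements $K(x,w)$ of the operator between coherent states. For general symbols, a bound on $K$ is too weak. One needs bounds on integrals of $|K|$: over $x$ and over $w$ to control the operator, and over the planes $x+w=\mathrm{const}$ to control the symbol. But our $|K|$ is a decaying Gaussian on each of these planes, and the integral of a Gaussian equals its maximum times a constant that depends only on the quadratic part of the exponent. Thus the linear terms of $q$, and the borderline case of bounded noncompact operators, need no separate treatment.

The individual tools are known. Testing $\Top(e^q)$ on coherent states, computing the result as a Gaussian, and removing the pluriharmonic part of $\Phi_0$ are taken from \cite{CHSW}, \cite{CHS24}, \cite{Xiong}. Proposition \ref{prop:fourier} is a Bargmann space form of the identity between matrix elements of a Weyl operator and the short-time Fourier transform of its symbol, used by Gr\"ochenig \cite{Gr}. Applying Schur's test to such matrix elements is standard, see for instance \cite{CGNR}. Operators with Gaussian kernels have an extensive theory of their own, see \cite{Howe}, \cite{Neretin} and the recent \cite{SZ}. What we add is the observation that one comparison of integral and maximum, made in three directions, proves the whole theorem.

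In Section \ref{sec:Toeplitz} we show that $\Top(e^q)$ is bounded exactly when $K$ is. In Section \ref{sec:Weyl} we show that $K$ is bounded exactly when $a$ is, which proves Theorem \ref{thm:1}. Section \ref{sec:compact} contains the proof of Theorem \ref{thm:2}, and Section \ref{sec:example} an example.

\section{Bounded Toeplitz operators}
\label{sec:Toeplitz}

We first normalize the weight. Write $\Phi_0=\herm+\Re f$ with $f$ a holomorphic quadratic form, and choose $B\in GL(n,\CC)$ with $\herm(Bx)=|x|^2/2$. The map $u\mapsto(e^{-f}u)\circ B$ is a constant multiple of a unitary map from $L^2(e^{-2\Phi_0}L(dx))$ onto $L^2(e^{-|x|^2}L(dx))$, and it identifies the holomorphic subspaces. It therefore conjugates $\Top(e^q)$, with its domain, to $\Top(e^{q\circ B})$. By \eqref{eq:weyl} the new Weyl symbol is $a\circ B$, and \eqref{eq:hyp} is preserved. So we may assume that $\Phi_0(x)=|x|^2/2$.

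From now on $T=\Top(e^q)$, and $dx$ stands for $\pi^{-n}L(dx)$, so that $\int e^{-c|x|^2}dx=c^{-n}$ for $c>0$. We use the inner product of $L^2(e^{-|x|^2}dx)$ and write $x\cdot y=\sum x_jy_j$. Then \eqref{eq:weyl} becomes
\begin{equation}
\label{eq:a}
a(x)=2^n\int e^{-2|x-y|^2+q(y)}\,dy,
\end{equation}
and \eqref{eq:hyp} gives constants $\theta>1/2$ and $C$ such that
\begin{equation}
\label{eq:theta}
\Re q(y)\le(1-\theta)|y|^2+C,\quad y\in\CC^n.
\end{equation}

The coherent states $k_w(x)=e^{x\cdot\wbar-|w|^2/2}$, $w\in\CC^n$, are unit vectors with the reproducing property
\begin{equation}
\label{eq:repr}
(u,k_w)=e^{-|w|^2/2}u(w),\quad u\in H_{\Phi_0}(\CC^n).
\end{equation}
In particular their span is dense, and by \eqref{eq:theta} they belong to $\D$. We set
\begin{equation}
\label{eq:K}
K(x,w)=(Tk_w,k_x)=e^{-(|x|^2+|w|^2)/2}\int e^{q(y)-|y|^2+y\cdot\wbar+x\cdot\ybar}\,dy.
\end{equation}
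Recall from \cite[Appendix A]{Folland} that if $A$ is a complex symmetric $d\times d$ matrix with $\Re A>0$, then there is a constant $c_A\neq0$ such that
\begin{equation}
\label{eq:gauss}
\int_{\RR^d}e^{-As\cdot s+b\cdot s}\,ds=c_A\,e^{A^{-1}b\cdot b/4},\quad b\in\CC^d.
\end{equation}

\begin{prop}
\label{prop:slices}
Let $\delta=\frac12-\frac1{4\theta}>0$. For all $x,w,m\in\CC^n$ we have
\begin{gather}
\int|K(z,w)|\,dz\le\delta^{-n}\|K\|_\infty,\qquad \int|K(x,z)|\,dz\le\delta^{-n}\|K\|_\infty,\label{eq:rows}\\
\int|K(m+z,m-z)|\,dz\le\sup_z|K(m+z,m-z)|.\label{eq:anti}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{eq:K} and \eqref{eq:gauss}, $\log|K|$ is a real polynomial of degree at most two on $\CC^{2n}\simeq\RR^{4n}$. Denote its quadratic part by $-N$. Taking absolute values in \eqref{eq:K} and using \eqref{eq:theta}, we get
\[
|K(x,w)|\le e^{C-(|x|^2+|w|^2)/2}\int e^{-\theta|y|^2+\Re(y\cdot\overline{(x+w)})}\,dy
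=\theta^{-n}e^{C-(|x|^2+|w|^2)/2+|x+w|^2/(4\theta)}.
\]
Comparing the growth of the logarithms along rays gives
\begin{equation}
\label{eq:N}
N(x,w)\ge\frac{|x|^2+|w|^2}{2}-\frac{|x+w|^2}{4\theta},
\end{equation}
and in particular
\[
N(z,0)\ge\delta|z|^2,\qquad N(0,z)\ge\delta|z|^2,\qquad N(z,-z)\ge|z|^2.
\]
Each of the three integrands in \eqref{eq:rows}, \eqref{eq:anti} is therefore of the form $e^{p(z)}$, where $p$ is a real quadratic polynomial whose quadratic part satisfies $p_2(z)\le-c|z|^2$, with $c=\delta$, $\delta$, $1$ respectively. If $z_0$ is the maximum point of $p$, then $p(z)=p(z_0)+p_2(z-z_0)$. Hence $\int e^{p}\,dz\le c^{-n}\sup e^p$.
\end{proof}

\begin{prop}
\label{prop:TK}
The operator $T$ is bounded if and only if $K$ is bounded, and then
\begin{equation}
\label{eq:TK}
\|K\|_\infty\le\|T\|\le\delta^{-n}\|K\|_\infty.
\end{equation}
\end{prop}

\begin{proof}
The first inequality holds because the $k_w$ are unit vectors. For the second, put $h_x=\Pi_{\Phi_0}(e^{\overline q}k_x)$, which is defined since $|e^{\overline q}|=|e^q|$. By \eqref{eq:repr},
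\[
e^{-|w|^2/2}\,\overline{h_x(w)}=(k_w,h_x)=(e^qk_w,k_x)=K(x,w).
\]
Thus for every $u\in\D$,
\begin{equation}
\label{eq:kernel}
e^{-|x|^2/2}\,Tu(x)=(e^qu,k_x)=(u,h_x)=\int K(x,w)\,e^{-|w|^2/2}u(w)\,dw.
\end{equation}
The map $u\mapsto e^{-|\cdot|^2/2}u$ is an isometry into $L^2(dx)$. By \eqref{eq:rows} and Schur's test, the integral operator with kernel $K$ has norm at most $\delta^{-n}\|K\|_\infty$ on $L^2(dx)$.
\end{proof}

\section{Weyl symbols and proof of Theorem \ref{thm:1}}
\label{sec:Weyl}

We use the symplectic Fourier transform on $\CC^n\simeq\RR^{2n}$,
\[
\F g(v)=\int e^{2i\Im(v\cdot\ybar)}g(y)\,dy.
\]
With our normalization of $dy$, it is unitary on $L^2(dy)$ and equal to its own inverse. It fixes $e^{-|y|^2}$ and turns convolutions into products.

\begin{prop}
\label{prop:fourier}
For every $m\in\CC^n$, the function $g_m(z)=2^{-n}e^{-|z|^2/2}a(m+z/2)$ belongs to the Schwartz class, and
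\begin{equation}
\label{eq:fourier}
|\F g_m(v)|=|K(m+v,m-v)|,\quad v\in\CC^n.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:theta}, $b_m(y)=e^{-|y|^2+q(m+y)}$ is a Schwartz function. The parallelogram law $|z-y|^2+|y|^2=|z|^2/2+2|y-z/2|^2$ and \eqref{eq:a} give
\[
(e^{-|\cdot|^2}*b_m)(z)=e^{-|z|^2/2}\int e^{-2|y-z/2|^2+q(m+y)}\,dy=g_m(z).
\]
So $g_m$ is a Schwartz function, and $\F g_m(v)=e^{-|v|^2}\F b_m(v)$. On the other hand, setting $x=m+v$, $w=m-v$ in \eqref{eq:K}, we find
\[
K(m+v,m-v)=e^{-|v|^2}\int e^{q(y)-|y-m|^2+2i\Im(v\cdot\ybar)}\,dy
=e^{2i\Im(v\cdot\overline m)}\,e^{-|v|^2}\F b_m(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By \eqref{eq:fourier}, for all $m,v\in\CC^n$,
\[
|K(m+v,m-v)|\le\int|g_m(z)|\,dz\le\|a\|_\infty.
\]
By Fourier inversion, \eqref{eq:fourier} and \eqref{eq:anti},
\begin{equation}
\label{eq:aK}
2^{-n}|a(m)|=|g_m(0)|\le\int|K(m+v,m-v)|\,dv\le\sup_v|K(m+v,m-v)|.
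\end{equation}
Hence
\begin{equation}
\label{eq:Ka}
\|K\|_\infty\le\|a\|_\infty\le2^n\|K\|_\infty,
\end{equation}
and the theorem follows from Proposition \ref{prop:TK}.
\end{proof}

\noindent
\emph{Remark.} The estimates \eqref{eq:TK} and \eqref{eq:Ka} give \eqref{eq:norm} with $\delta^{-n}$ in place of $16^n$. To obtain \eqref{eq:norm} itself, we check that $\delta$ can be replaced by $1/16$ when $K$ is bounded. In that case $N\ge0$, so $\sqrt N$ is a seminorm. Since $e^{|w|^2/2}K(0,w)$ is antiholomorphic and has no zeros, the quadratic form $|w|^2/2-N(0,w)$ is pluriharmonic, and so changes sign under $w\mapsto iw$. Thus $N(0,w)\le N(0,w)+N(0,iw)=|w|^2$. Also $N(x,w)\ge-\Re(x\cdot\wbar)$, by \eqref{eq:N} and $\theta>1/2$. Therefore
\[
\sqrt{N(z,0)}\ge\sqrt{N(z,-z/4)}-\sqrt{N(0,z/4)}\ge\frac{|z|}2-\frac{|z|}4=\frac{|z|}4.
\]
Exchanging the roles of $x$ and $w$, and using that $e^{|x|^2/2}K(x,0)$ is holomorphic, we get $N(0,z)\ge|z|^2/16$ as well. These are the only properties of $\delta$ needed for \eqref{eq:rows}.

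\section{Compact Toeplitz operators and proof of Theorem \ref{thm:2}}
\label{sec:compact}

Suppose that $T$ is compact, so that $T^*$ is compact too. The unit vectors $k_w$ tend weakly to zero as $|w|\to\infty$, because $|(k_w,k_z)|=e^{-|w-z|^2/2}$ and the $k_z$ have dense span. Hence $\|Tk_w\|$ and $\|T^*k_w\|$ tend to zero. Now $|K(x,w)|\le\min(\|Tk_w\|,\|T^*k_x\|)$, and at least one of the points $m\pm v$ has norm at least $|m|$. So \eqref{eq:aK} gives
\[
|a(m)|\le2^n\sup_{|w|\ge|m|}\max\big(\|Tk_w\|,\|T^*k_w\|\big)\longrightarrow0,\quad|m|\to\infty.
\]

Conversely, suppose that $a$ vanishes at infinity. By \eqref{eq:a} and \eqref{eq:gauss}, $|a|=e^p$ with $p$ a real polynomial of degree at most two. For $z\ne0$, its quadratic part $p_2$ satisfies
\[
2s^2p_2(z)+2p(0)=p(sz)+p(-sz)\longrightarrow-\infty,\quad s\to+\infty.
\]
Thus $p_2$ is negative definite and $a\in L^2(dx)$. By \eqref{eq:fourier} and Plancherel's theorem,
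\[
\iint|K(m+v,m-v)|^2\,dv\,dm=\iint|g_m(z)|^2\,dz\,dm=4^{-n}\int|a(x)|^2\,dx<\infty.
\]
The integral operator in \eqref{eq:kernel} is therefore Hilbert--Schmidt, and $T$ is compact. \qed

\section{An explicit example}
\label{sec:example}

Keeping $\Phi_0(x)=|x|^2/2$, let
\[
q(x)=\lambda|x|^2+\overline c\cdot x-d\cdot\xbar,\qquad \Re\lambda<1/2,\quad c,d\in\CC^n,
\]
and put $\gamma=1/(1-\lambda)$. Evaluating \eqref{eq:K}, we obtain
\[
K(x,w)=\gamma^n\exp\Big(\gamma\,(x-d)\cdot\overline{(w+c)}-\frac{|x|^2+|w|^2}2\Big).
\]
This is bounded if $|\gamma|<1$ and unbounded if $|\gamma|>1$. If $|\gamma|=1$, the quadratic part of $\log|K|$ is $-|w-\gamma x|^2/2$, and on its null space $w=\gamma x$ the linear part equals $\Re(w\cdot\overline{(c-\gamma d)})$. By Proposition \ref{prop:TK}, $T$ is bounded exactly when $|\gamma|<1$, or $|\gamma|=1$ and $c=\gamma d$. Up to the scaling of the weight, this is the case $A=0$ of the example in \cite[Section 6]{Xiong}.

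Finally, take $c=d=0$ and $\lambda<0$. The monomials $x^\alpha$ form an orthogonal basis of eigenfunctions of $T$, with eigenvalues $\gamma^{n+|\alpha|}$, so that $\|T\|=(1-\lambda)^{-n}$. By \eqref{eq:a},
\[
a(x)=\Big(\frac2{2-\lambda}\Big)^n\exp\Big(\frac{2\lambda}{2-\lambda}|x|^2\Big).
\]
Hence $\|a\|_\infty/\|T\|\to2^n$ as $\lambda\to-\infty$, and the first inequality in \eqref{eq:norm} cannot be improved.

\end{document}
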